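\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sPic}{\mathsf{Pic}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
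\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lra}{\longrightarrow}

\title[The Franchetta theorem for linear series]{The Franchetta theorem for linear series on the general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Picard scheme of the general curve of genus $g\geq 3$ over the field obtained by adjoining a general linear series $g^r_d$. We prove that its rational points are generated by the canonical class and the class of the series, whenever the Brill--Noether number $\rho$ is non-negative. The question goes back to Enriques. Ciliberto answered it for $\rho\geq 2$, and we settle the remaining cases $\rho=1$ and $\rho=0$.

When $\rho=0$ we attach to a line bundle a characteristic class on the moduli space of curves. By Harer's theorem this class is determined by two numbers, which we control using two pencils of curves coming from K3 surfaces.
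\end{abstract}
\maketitle

\section{Introduction}

Let $\sM_g$ be the moduli stack of smooth complex curves of genus $g\geq 3$, let $k_g$ be its function field, and let $C_g$ be the generic curve over $k_g$. Fix integers $r\geq 1$ and $d$, and put
\[
a:=g-d+r,\qquad b:=r+1,\qquad \rho:=g-ab.
\]
We assume that $\rho\geq 0$. By theorems of Gieseker, Fulton--Lazarsfeld and Eisenbud--Harris (see \cite[Chapter V]{ACGH} and \cite{EH87}), the scheme $G^r_d(C_g)$ of linear series of degree $d$ and dimension $r$ is then smooth, projective and irreducible of dimension $\rho$ over $k_g$. We write $k^r_{g,d}$ for its function field. If $\rho=0$ this is a finite extension of $k_g$.

\begin{defn}
The group of \emph{rationally determined line bundles} is
\[
\Lambda^r_{g,d}:=\Pic_{C_g/k_g}(k^r_{g,d}),
\]
the group of $k^r_{g,d}$-points of the Picard scheme of $C_g$.
\end{defn}

This group, which we write additively, contains the canonical class $\omega$ and the class $L$ of the tautological linear series. The strong Franchetta theorem of Mestrano \cite{Mestrano} and Kouvidakis \cite{Kouvidakis} says that
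\begin{equation}\label{eq:Franchetta}
\Pic_{C_g/k_g}(k_g)=\bZ\omega.
\end{equation}
Whether the choice of a linear series determines any line bundles besides the combinations of $\omega$ and $L$ is a question which goes back to Enriques; see \cite{Ciliberto} for its history, and \cite[Chapter 2]{HM} for related problems.

\subsection{Results on linear series}

\begin{MainThm}\label{thm:main}
For all $g\geq 3$, $r\geq 1$ and $d$ with $\rho\geq 0$, the group $\Lambda^r_{g,d}$ is generated by $\omega$ and $L$. These classes form a free basis, except when $(r,d)=(g-1,2g-2)$, in which case they coincide.
\end{MainThm}

Part of this theorem is known. The case $\rho\geq 2$ is due to Ciliberto \cite{Ciliberto}, who treats curves in $\bP^r$ for $r\geq 3$. It also follows from the Lefschetz theorem of Fulton--Lazarsfeld \cite{FL} and Debarre \cite{Debarre}, as we recall in Section \ref{sec:proofs}. For $\rho=r=1$, the Jacobian of $G^1_d$ was analysed by Ciliberto, Harris and Teixidor i Bigas \cite{CHT}. To our knowledge the cases $\rho=1$ and $\rho=0$ have remained open in general.

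These two cases lie outside the range of the Lefschetz theorem. The case $\rho=0$ is the harder one, since there is no geometry in the fibres to exploit, and the Jacobian of $C_g$ has arbitrarily large rank over suitable finite extensions of $k_g$.

If $r\geq 3$, a general $g^r_d$ on a general curve is very ample \cite{EH83}. Hence the Hilbert scheme of smooth nondegenerate curves of degree $d$ and genus $g$ in $\bP^r$ has a unique component $\mathcal H$ dominating $\sM_g$.

\begin{MainCor}\label{cor:Hilbert}
Let $g\geq 3$, $r\geq 3$ and $\rho\geq 0$. Every line bundle on the universal curve over a non-empty open subset of $\mathcal H$ is fibrewise isomorphic to $\omega^{\otimes m}\otimes\cO(n)$ for some $m,n\in\bZ$. In particular the degree of every rational multisection of the universal curve is divisible by $\gcd(2g-2,d)$.
\end{MainCor}

\subsection{Characteristic classes and specialisation}

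Our approach uses a characteristic class from the work of Ebert and Randal-Williams \cite{ERW} on the universal Picard variety. They study a family of curves $\pi$ with a line bundle $N$ through the classes $\kappa_{i,j}=\pi_!(e(T_\pi)^{i+1}c_1(N)^j)$. Homological stability makes the second cohomology of the moduli space so small that a few explicit families detect all of it, and from this they deduce results on Picard groups, Poincar\'e bundles and sections. In degree zero their basis consists of the Hodge class $\lambda$ and the class $\kappa_{-1,2}$, which restricts to a non-zero multiple of the polarisation on each Jacobian.

We work on a finite cover of the moduli space, whose cohomology we do not know. We evaluate $\kappa_{-1,2}$ on a hypothetical new line bundle and push the result down to the moduli space, where Harer's theorem applies.

Let $\sN_g\subset\overline{\sM}_g$ be the open substack of irreducible curves with at most one node, and let $\delta$ be the class of its boundary divisor. A \emph{test curve} in an open substack $\sU\subset\sN_g$ is a map $B\to\sU$ from a smooth connected projective curve, whose image meets $\sM_g$ and for which $\lambda\cdot B>0$. Its \emph{slope} is $(\delta\cdot B)/(\lambda\cdot B)$. For $\sX\to\sN_g$ we write $\sC_\sX\to\sX$ for the pullback of the universal curve, and $\sX^\circ$ for the preimage of $\sM_g$.

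\begin{MainThm}\label{thm:criterion}
Let $g\geq 4$, let $\sU\subset\sN_g$ be open, and let $q\colon\sX\to\sU$ be finite and flat, with $\sX$ connected and $\sC_\sX$ smooth over $\bC$. Suppose that $B_1$ and $B_2$ are test curves in $\sU$, and that $B_2$ has smaller slope than $B_1$.
\begin{enumerate}[(i)]
\item The complement of $\sU$ in $\sN_g$ has codimension at least two.
\item A section of the relative Picard scheme over $\sX^\circ$ which vanishes at all points lying over $B_2$ is zero.
\end{enumerate}
\end{MainThm}

We take $\sX$ to be the universal Brill--Noether locus. The curve $B_1$ is a pencil on a K3 surface of genus $g$, and has slope $(6g+18)/(g+1)$. The curve $B_2$ is a pencil of curves with a fixed double point on a K3 surface of genus $g+1$, and has slope $(6g+17)/(g+1)$. Most of the work lies in checking the hypotheses along $B_2$ and in finding all the line bundles on the family which contains it.

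\subsection{Relation to other work}

Pencils on K3 surfaces were used to prove (\ref{eq:Franchetta}) by Schr\"oer \cite{Schroeer}, and their role in slope estimates is well known \cite{FP}. The description of linear series on such curves by vector bundles is due to Lazarsfeld \cite{Lazarsfeld} and Mukai. It was developed in families by Yoshioka \cite{Yoshioka} and Markman \cite{Markman}, and for singular curves by G\'omez \cite{Gomez}. The positivity of $-\kappa_{-1,2}$ is the usual positivity of the N\'eron--Tate height; for its use on moduli spaces of curves see Hain \cite{Hain}.

We do not compute the Picard group of the parameter space itself. For Hurwitz spaces that problem is the Picard rank conjecture, for which see \cite{LL,Wen}.

\section{Sections of the universal Picard variety}\label{sec:sections}

\subsection{Generalities}\label{sec:generalities}

Let $\sPic\to\sM_g$ be the relative Picard scheme of the universal curve. Its components are torsors under an abelian scheme. Let $\sX$ be a smooth connected stack, representable and dominant over $\sM_g$. We use three standard facts about sections of $\sPic$ over $\sX$.

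First, a rational section extends to all of $\sX$ \cite[\S 8.4]{BLR}. Second, the locus where two sections agree is closed. So if a section agrees at a very general point with some member of a countable set of sections, then it belongs to that set. Third, a torsion section which vanishes at one point is zero, because the $n$-torsion is \'etale over $\sX$.

We also use two facts about the moduli space. The group $\Pic(\sN_g)\otimes\bQ$ is spanned by $\lambda$ and $\delta$, by Harer's theorem \cite{Harer,AC}. The Satake compactification of the coarse space of $\sM_g$ is projective with boundary of codimension two, so every regular function on $\sM_g$ is constant.

\subsection{The class $\kappa_{-1,2}$}

Let $q\colon\sX\to\sU$ be as in Theorem \ref{thm:criterion}. The stack $\sX$ is smooth, because $\sC_\sX\to\sX$ is faithfully flat. Let $\sigma$ be a section of $\sPic$ of degree zero over $\sX^\circ$. For some $e\geq 1$ the class $e\sigma$ is represented by a divisor on the generic fibre. As $\sC_\sX$ is smooth, the closure of this divisor defines a line bundle $N$ on $\sC_\sX$. We put
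\[
h(N):=-q_*\kappa_{-1,2}(N)=-\operatorname{Nm}_q\langle N,N\rangle\in\Pic(\sU),
\]
where $\langle-,-\rangle$ is the Deligne pairing and $\operatorname{Nm}_q$ is the norm.

Let $B\to\sU$ be a map from a smooth connected projective curve whose image meets $\sM_g$. Let $B'_j$ be the normalisations of the components of $\sX\times_\sU B$, and $m_j$ their multiplicities. Let $X_j\to B'_j$ be the induced families of curves. These are normal surfaces with integral fibres. The pairing and the norm commute with base change, so
\begin{equation}\label{eq:degree}
h(N)\cdot B=-\sum_j m_j\,(N|_{X_j})^2.
\end{equation}

\begin{lem}\label{lem:height}
\leavevmode
\begin{enumerate}[(i)]
\item We have $h(N)\cdot B\geq 0$, with equality if $\sigma$ vanishes at all points over $B$.
\item Suppose that $B$ maps to $\sM_g$, that $\pi_1(B)$ surjects onto the mapping class group, and that $h(N)\cdot B=0$. Then $\sigma$ is torsion on every $B'_j$.
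\end{enumerate}
\end{lem}

\begin{proof}
The bundle $N|_{X_j}$ has degree zero on the fibres. By the Hodge index theorem, applied on a resolution, its square is at most zero. Equality holds only if it is numerically a rational multiple of a fibre. If $\sigma$ vanishes over $B$, then $N|_{X_j}$ is trivial on the generic fibre. As all fibres are integral it is then pulled back from $B'_j$, and its square is zero. This proves (i).

In (ii) each $N|_{X_j}$ is numerically a rational multiple of a fibre. So some positive power of it, twisted by a bundle from $B'_j$, lies in $\Pic^0(X_j)$. The monodromy group of $X_j\to B'_j$ has finite index in $\mathrm{Sp}_{2g}(\bZ)$, so it fixes no non-zero vector. Hence $H^1(X_j;\bQ)=H^1(B'_j;\bQ)$, and $\Pic^0(X_j)$ is pulled back from $B'_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Let $s_1>s_2\geq 0$ be the slopes. Then
\begin{equation}\label{eq:slopes}
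(\alpha\lambda-\beta\delta)\cdot B_i=(\lambda\cdot B_i)(\alpha-\beta s_i).
\end{equation}
A prime divisor in $\sN_g\setminus\sU$ would have degree zero on both test curves, so its class would be torsion. A multiple of it would be the divisor of a non-constant regular function on $\sN_g$, which is impossible. This proves (i).

Let $\sigma$ be as in (ii). It has degree zero, and we choose $N$ as above. Since $\sN_g$ is smooth, we may write $h(N)=\alpha\lambda-\beta\delta$ in $\Pic(\sU)\otimes\bQ$. Lemma \ref{lem:height} (i) and (\ref{eq:slopes}) give $\alpha=\beta s_2$ and $\alpha\geq\beta s_1$. Therefore $\beta\leq 0$, and so $\alpha\leq 0$.

Suppose that $\sigma$ is not torsion. The loci $Z_n=q(\{n\sigma=0\})$, for $n\geq 1$, are then proper closed subsets of $\sU^\circ$. Let $U_0\subset\sU^\circ$ be the locus of curves without automorphisms. By (i), and because $g\geq 4$, its complement in the Satake compactification has codimension at least two. A very general complete intersection curve $B$ is therefore a smooth projective curve in $U_0$ which is contained in no $Z_n$. By the Lefschetz theorem \cite[Part II, \S 1.2]{GM}, $\pi_1(B)$ surjects onto $\pi_1(U_0)$, which is the mapping class group.

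Now $h(N)\cdot B=\alpha\,\lambda\cdot B\leq 0$. By Lemma \ref{lem:height} the section $\sigma$ is torsion over $B$, which contradicts the choice of $B$. So $\sigma$ is torsion. It vanishes at a point, so it is zero.\qed

\section{Linear series on curves in K3 surfaces}\label{sec:K3}

From now until Section \ref{sec:proofs} we fix integers $a\geq b\geq 2$.

\subsection{The universal Brill--Noether locus}

Let $\overline{\sPic}\to\sN_g$ be the compactified Picard scheme \cite{AK} of torsion-free sheaves of rank one and Euler characteristic $b-a$. Let $\sW\subset\overline{\sPic}$ be the locus where $h^1\geq a$, with its determinantal scheme structure. It is representable and proper over $\sN_g$. If $g\geq ab$ it surjects onto $\sN_g$, by the existence theorem for special divisors \cite{ACGH}. For $P\to\sN_g$ we write $\sW_P$ for the fibre product.

Near a sheaf with $h^1=a$, the cohomology of a local Poincar\'e sheaf is computed by an $a\times b$ matrix, and $\sW$ is cut out by its $ab$ entries. In particular the first direct image of the Poincar\'e sheaf is locally free of rank $a$ on $\sW$ near such a point.

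\begin{lem}\label{lem:transverse}
Let $P\to\sN_g$ be a family with smooth base and smooth total space. Let $w\in\sW_P$ be a line bundle with $h^1=a$. If $\sC_{\sW_P}$ is smooth of dimension $\dim P+g-ab+1$ at a point over $w$, then $\sC_\sW$ is smooth of dimension $4g-2-ab$ at the image of this point.
\end{lem}

\begin{proof}
The stack $\sC_\sW$ is locally defined by $ab$ equations in a smooth stack of dimension $4g-2$. The hypothesis says that their differentials are independent after pullback to $P$. So they are independent.
\end{proof}

\subsection{Stable sheaves}

Let $S$ be a K3 surface with $\Pic(S)=\bZ H$, where $H$ is ample and $H^2=2p-2$. Every curve in $|H|$ is integral of arithmetic genus $p$. We call a sheaf $F$ with $c_1(F)=H$ \emph{stable} if it is either torsion-free and slope stable, or torsion-free of rank one on a curve in $|H|$. Since $H$ generates $\Pic(S)$, a torsion-free $F$ with $c_1(F)=H$ is stable if and only if all its non-zero torsion-free quotients have positive slope.

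The Mukai vector of $F$ is $(\rk F,H,s)$ with $s=\chi(F)-\rk F$. A stable sheaf is simple and has $H^2(F)=0$. Riemann--Roch gives $\dim\operatorname{Ext}^1(F,F)=2(p-s\rk F)$, so
\begin{equation}\label{eq:Mukai}
s\cdot\rk F\leq p.
\end{equation}
The next lemma is standard \cite{Lazarsfeld,Yoshioka,Markman}. We include the short proof.

\begin{lem}\label{lem:stable}
Let $F$ be stable with $c_1(F)=H$.
\begin{enumerate}[(i)]
\item If $V\subset H^0(F)$ and $\dim V\leq\rk F$, then $V\otimes\cO\to F$ is injective with stable cokernel.
\item The universal extension $0\to H^1(F)\otimes\cO\to F'\to F\to 0$ is stable.
\item $(\rk F+h^1(F))\,(h^0(F)-\rk F)\leq p$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) it suffices by induction to treat one section. If $\rk F=1$, then $F\subset\cO(H)$, and the cokernel is a non-zero subsheaf of $\cO_C(H)$ for some $C\in|H|$. If $\rk F\geq 2$, the saturation of $\cO$ in $F$ has slope at most zero, so it is $\cO$. The cokernel is then torsion-free, and its quotients are quotients of $F$.

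For (ii) it suffices by induction to treat a non-split extension $F'$ of $F$ by $\cO$. If $F'$ has a non-zero torsion-free quotient of slope at most zero, it has a slope stable one, say $Q$. Then $\operatorname{Hom}(F,Q)=0$, so $\cO\to Q$ is non-zero. By stability of $Q$ this map is an isomorphism, and it splits the extension. So there is no such quotient. This also shows that $F'$ is torsion-free, as a non-zero torsion subsheaf would inject into $F$ and have first Chern class $H$.

Part (iii) is (\ref{eq:Mukai}) for the sheaf $F'$.
\end{proof}

Applying (iii) to $I_Z(H)$, for a finite subscheme $Z$, gives
\begin{equation}\label{eq:ample}
H^1(I_Z(H))=0\quad\text{if}\quad\operatorname{length}Z<\tfrac p2+1.
\end{equation}

\subsection{A bundle of Grassmannians}\label{sec:Grassmann}

Suppose now that $p=ab$ or $p=ab+1$. Let $M$ be the moduli space of stable sheaves with Mukai vector $(a,H,b)$. It is non-empty, as we shall see in a moment. By Mukai \cite{Mukai87} it is a reduced point if $p=ab$, and a K3 surface if $p=ab+1$.

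\begin{lem}\label{lem:bundles}
Each $E\in M$ is locally free and globally generated, with $h^0(E)=a+b$ and $h^1(E)=0$. A stable sheaf $A$ of rank zero with $\chi(A)=b-a$ and $h^1(A)\geq a$ has $h^1(A)=a$.
\end{lem}

\begin{proof}
Both $a(b+1)$ and $(a+1)b$ exceed $p$. So (\ref{eq:Mukai}), applied to $E^{\vee\vee}$, shows that $E$ is locally free. Lemma \ref{lem:stable} (iii) gives the values of $h^1(E)$ and $h^1(A)$. If $E$ were not globally generated, it would have a subsheaf of colength one with $h^0=a+b$ and $h^1=1$. This again contradicts Lemma \ref{lem:stable} (iii).
\end{proof}

Let $Y\to M$ be the bundle whose fibre over $E$ is $Y_E:=\Gr(a,H^0(E))$. It is smooth and irreducible of dimension $2p-ab$. For $(E,V)\in Y$, the cokernel $A$ of $V\otimes\cO\to E$ is a stable sheaf on the curve $C_V\in|H|$ where the determinant vanishes, and $H^1(A)\cong V$. Conversely, the universal extension of a sheaf $A$ as in Lemma \ref{lem:bundles} is a point of $Y$. The two constructions are inverse to each other. Such sheaves $A$ exist on every smooth curve in $|H|$, which shows that $M\neq\emptyset$.

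The second construction works in families. Let $\cA$ be a flat family of these sheaves over a scheme $Z$, and suppose that its first direct image $\mathcal V$ is locally free of rank $a$. Relative Serre duality gives, locally on $Z$, a universal extension of $\cA$ by $\mathcal V\boxtimes\cO_S$. We obtain a morphism
\begin{equation}\label{eq:classify}
Z\lra Y,
\end{equation}
from which $\cA$ is recovered, locally on $Z$, as the family of cokernels.

For $E\in M$ we define a vector bundle $K$ of rank $b$ by
\[
0\lra K\lra H^0(E)\otimes\cO\lra E\lra 0.
\]
Thus $K_y$ is the space of sections vanishing at $y$, and the corank of $V\to E_y$ is $\dim(V\cap K_y)$. We write $\bP(K)$ for the bundle of lines in $K$. As $H^0(E)\to E_y$ is onto, the matrix of $V\to E_y$ depends submersively on a basis of $V$. So the locus of corank $j$ is smooth of codimension $j^2$ (or empty), both in $Y_E\times S$ and in each $Y_E\times\{y\}$. The hypersurface
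\[
\cC_E:=\{(V,y)\mid y\in C_V\}\subset Y_E\times S
\]
is singular exactly where the corank is at least two. In particular the general $C_V$ is smooth.

\begin{prop}\label{prop:PicK3}
Let $E\in M$, and let $C_\eta$ be the generic fibre of $\cC_E\to Y_E$. The group of $\bC(Y_E)$-points of the Picard scheme of $C_\eta$ is freely generated by $\omega$ and the class $L$ of the cokernel $A$.
\end{prop}

\begin{proof}
Let $\cC'$ be the variety of triples $(V,y,\ell)$, where $\ell\subset V\cap K_y$ is a line. It is a bundle of Grassmannians $\Gr(a-1,H^0(E)/\ell)$ over $\bP(K)$. So $\Pic(\cC')$ is free on $H$, $\ell$ and $\det V$. The map $\cC'\to\cC_E$ is an isomorphism over the locus of corank one, and the complement has codimension at least two on both sides.

All fibres of $\cC_E\to Y_E$ are integral curves. So the vertical prime divisors are the pullbacks of the prime divisors of $Y_E$, and $\Pic(C_\eta)$ is free on $H$ and $\ell$. On $C_\eta$ we have $\omega=H$. The exact sequence $0\to\ell\to V\otimes\cO\to E\to A\to 0$ gives $L=H+\ell$.

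It remains to show that each rational point of the Picard scheme comes from $\Pic(C_\eta)$. The obstruction is a Brauer class of $\bC(Y_E)$ which dies in $\bC(\cC_E)$. The pullback of a prime divisor $D\subset Y_E$ is reduced, and $\bC(D)$ is algebraically closed in its function field. So the residue of the class along $D$ vanishes. The class therefore lies in the Brauer group of the Grassmannian $Y_E$, which is zero.
\end{proof}

\subsection{The first pencil}

Let $g=p$. By (\ref{eq:ample}) the class $H$ is very ample. Let $P\subset|H|$ be the open set of curves with at most one node. Its complement has codimension at least two, by the existence of Lefschetz pencils. The total space of the family over $P$ is smooth.

\begin{lem}\label{lem:open}
The morphism $\sW_P\to Y$ given by (\ref{eq:classify}) is injective, and is an open immersion on the locus of line bundles.
\end{lem}

\begin{proof}
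A family of sheaves on $S$ determines the family of supporting curves, through its Fitting ideal. So the morphism is injective on points and on tangent vectors. At a line bundle, $\sW_P$ has dimension at least $2p-ab=\dim Y$. Hence it is smooth there, and the morphism is \'etale.
\end{proof}

\begin{defn}\label{def:U}
For $g=ab$, let $\sU\subset\sN_g$ consist of those curves over which the fibre of $\sW$ is finite and $\sC_\sW$ is smooth of dimension $3g-2$.
\end{defn}

This substack is open, by properness. The stack $\sW_\sU$ is smooth of dimension $3g-3$, so $\sW_\sU\to\sU$ is finite and flat.

If $X\to B=\bP^1$ is a Lefschetz pencil of genus $g$ with its base points blown up, then
\begin{equation}\label{eq:pencil}
\lambda\cdot B=\chi(\cO_X)+g-1,\qquad\delta\cdot B=\chi_{\mathrm{top}}(X)+4(g-1).
\end{equation}

\begin{prop}\label{prop:first}
Let $g=p=ab$. A general pencil $B_1\subset|H|$ is a test curve in $\sU$ of slope $(6g+18)/(g+1)$.
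\end{prop}

\begin{proof}
The map $Y\to|H|$ is a dominant map of irreducible varieties of dimension $g$. So it has finite fibres away from a subset of codimension at least two in $|H|$. The spaces $V$ which have corank at least two at some point of $S$ form a subset of codimension at least two in $Y$. A general pencil lies in $P$, and avoids the first subset and the image of the second. It lies in $\sU$ by Lemmas \ref{lem:open} and \ref{lem:transverse}. Finally $\chi(\cO_X)=2$ and $\chi_{\mathrm{top}}(X)=24+(2g-2)$.
\end{proof}

\section{Curves with a fixed double point}\label{sec:nodal}

Throughout this section
\[
g=ab\geq 10,\qquad p=g+1.
\]
Thus either $b=2$ and $a\geq 5$, or $b\geq 3$ and $a\geq 4$. The moduli space $M$ is a surface. By (\ref{eq:ample}), subschemes of length at most six impose independent conditions on $|H|$.

\subsection{Sections with two zeros}

For $E\in M$ let
\[
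f\colon\bP(K)\lra\bP(H^0(E))
\]
be the natural map. Its fibre over $[s]$ is the zero set of $s$. This is finite, as $E/\cO s$ is torsion-free by Lemma \ref{lem:stable} (i). So $f$ is finite. It is ramified at $(x,[s])$ exactly when the derivative $ds\colon T_xS\to E_x$ is not injective.

\begin{lem}\label{lem:zeros}
Let $E\in M$.
\begin{enumerate}[(i)]
\item The zero scheme of a non-zero section of $E$ has length at most two, and at most one if $b=2$.
\item There is at most one unordered pair of distinct points $x,y$ with $K_x=K_y$.
\item The set $D_E:=\{([s],x,y)\mid x\neq y,\ s(x)=s(y)=0\}$ has dimension at most $b-1$.
\item The map $f$ is not ramified along any prime divisor which has degree one on the fibres of $\bP(K)\to S$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that the zero scheme of $s$ has length $n$. The double dual of $E/\cO s$ is stable with Mukai vector $(a-1,H,b-1+n)$. So (\ref{eq:Mukai}) gives $(a-1)(n-1)\leq b+1$, which implies the claim.

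(ii) Let $I$ be the image of $\bigwedge^aH^0(E)\to H^0(\cO(H))$. The morphism $Y_E\to\bP(I)$ sending $V$ to $C_V$ is given by Pl\"ucker coordinates, so it is finite. Hence $\dim I\geq ab+1$, and $I$ has codimension at most one in $H^0(\cO(H))$. Also $I$ has no base points. If $K_x=K_y$, the evaluations at $x$ and $y$ are proportional on $I$. So the annihilator of $I$ is spanned by a combination of these two evaluations, with both coefficients non-zero. Two different pairs would give at most four points which fail to impose independent conditions on $|H|$.

(iii) By (i) we may assume that $b\geq 3$. Let $\Gamma_j$ be the set of pairs $x\neq y$ with $\dim(K_x\cap K_y)=j$. We must show that $\dim\Gamma_j\leq b-j$ for $1\leq j\leq b$.

The number $\dim(K_x\cap K_y)$ is the drop in rank at $y$ of $K_x\otimes\cO\to E$, and this map is injective with stable cokernel. If $b<a$ the cokernel is torsion-free, so the rank drops at finitely many points. If $b=a$ the rank drops along a curve, and it drops by more than one at finitely many points. So $\dim\Gamma_j\leq 2$ for all $j\geq 1$, except that $\dim\Gamma_1\leq 3$ when $a=b\geq 4$. This deals with $j\leq b-2$. The case $j=b$ is (ii).

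Finally, for each $x$ there is at most one $y$ with $(x,y)\in\Gamma_{b-1}$. Indeed, two hyperplanes in $K_x$ contain a common non-zero section, which would have three zeros. The set $\Gamma_{b-1}$ is symmetric. If it had dimension two, it would therefore define a non-trivial birational involution of $S$, and hence an automorphism. But a complex K3 surface with $\Pic(S)=\bZ H$ and $H^2>2$ has no non-trivial automorphism \cite[Corollary 15.2.12]{Huybrechts}.

(iv) Every torsion-free quotient of $K^\vee$ is globally generated, and none is trivial of positive rank because $H^0(K)=0$. So $K^\vee$ is stable with $c_1=H$. Also $H^0(K^\vee)=H^0(E)^\vee$, because $H^0(E^\vee)=H^1(E^\vee)=0$.

Suppose that $f$ is ramified along a prime divisor $\Delta$ in the linear system of $\cO_{\bP(K)}(1)\otimes\cO(nH)$. Then $H^0(K^\vee(nH))\neq 0$, so $n\geq 0$. As $\bigwedge^2T_S$ is trivial, $\bigwedge^2ds$ is a section of $\bigwedge^2E\otimes\cO_{\bP(K)}(2)$. It is non-zero because $f$ is generically unramified, and it vanishes on $\Delta$. Dividing by the equation of $\Delta$ gives a non-zero section of
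\[
\textstyle\bigwedge^2E\otimes K^\vee(-nH).
\]
In characteristic zero this bundle is slope semistable \cite[Theorem 3.1.4]{HL}. So $n\leq 2/a+1/b<1$.

Thus $n=0$, and $\Delta$ is the scheme-theoretic preimage of a hyperplane under $f$. At a smooth point of $\Delta$, the kernel of $df$ is therefore tangent to $\Delta$. But $f|_\Delta$ is finite, so it is an immersion at a general point. Hence $df$ is injective there, a contradiction.
\end{proof}

\subsection{The tangent cone}

For $x\in S$ let $Y^x\subset Y$ be the locus where $U:=V\cap K_x$ has dimension exactly two, and let $Y^x_E$ be its fibre over $E$. The variety $Y^x$ is smooth and irreducible of dimension $g-2$.

Let $\overline V\subset E_x$ be the image of $V$. For $\xi\in T_xS$ let $\partial_\xi\colon K_x\to E_x$ be the map $s\mapsto ds(\xi)$. For $V\in Y^x_E$ the equation of $C_V$ vanishes to order at least two at $x$, with quadratic term
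\[
Q_V(\xi)=\det\bigl(\partial_\xi\colon U\lra E_x/\overline V\bigr).
\]

\begin{lem}\label{lem:cone}
For every $E\in M$ and general $x\in S$, the binary quadratic form $Q_V$ is non-zero and irreducible over $\bC(Y^x_E)$.
\end{lem}

\begin{proof}
The map $V\mapsto(U,\overline V)$ makes $Y^x_E$ a bundle of affine spaces over $\Gr(2,K_x)\times\Gr(a-2,E_x)$. So we may regard $Q$ as a form of multidegree $(2,1,1)$ on
\[
\bP(T_xS)\times\Gr(2,K_x)\times\Gr(a-2,E_x).
\]
As such it is given by $\bigwedge^2\partial_\xi$. Suppose that $Q$ is zero, or is a product of two factors which are linear in $\xi$. There are two cases.

The first case is that $\partial_{\xi_0}$ has rank at most one for some $\xi_0\neq 0$. This happens if $Q=0$, or if one factor depends on $\xi$ alone.

Otherwise $b\geq 3$, and the factors have multidegrees $(1,1,0)$ and $(1,0,1)$. So $\bigwedge^2\partial_\xi=\phi(\xi)\otimes\psi(\xi)$, where $\phi\colon T_xS\to\bigwedge^2K_x^\vee$ and $\psi\colon T_xS\to\bigwedge^2E_x$ are linear and injective. Each $\partial_\xi$ with $\xi\neq 0$ then has rank two, and the annihilators of their kernels form a line in $\Gr(2,K_x^\vee)$. So the union of these kernels is a hyperplane $\Pi_x\subset K_x$.

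If $b=2$, every $\partial_\xi$ with $\xi\neq 0$ is injective by Lemma \ref{lem:zeros} (i), and neither case occurs. Let $b\geq 3$. By the same lemma, the kernels of $\partial_\xi$ for different directions meet only in zero. So in the first case the direction $\xi_0$ is unique. For general $x$ we have $\partial_{\xi_0}\neq 0$, as $f$ is generically unramified. So $\Pi_x:=\ker\partial_{\xi_0}$ is again a hyperplane.

If either case held for general $x$, the hyperplanes $\bP(\Pi_x)$ would sweep out a prime divisor of degree one on the fibres of $\bP(K)$, along which $f$ is ramified. This contradicts Lemma \ref{lem:zeros} (iv).
\end{proof}

We now fix a general point $x\in S$. Since $\dim M=\dim S$, Lemmas \ref{lem:zeros} and \ref{lem:cone} allow us to assume the following.
\begin{enumerate}[(a)]
\item The set $D^x:=\{(E,[s],y)\mid([s],x,y)\in D_E\}$ has dimension at most $b-1$.
\item Only finitely many $E$ admit a point $y\neq x$ with $K_y=K_x$.
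\item The conclusion of Lemma \ref{lem:cone} holds for general $E$.
\end{enumerate}

\subsection{The total space}

Let $\cC^x\subset Y^x\times(S\setminus\{x\})$ be the determinantal hypersurface, of dimension $g-1$. Let $\Xi\subset\cC^x$ be the set of triples $(E,V,y)$ with $V\cap K_x\cap K_y\neq 0$.

\begin{lem}\label{lem:total}
The set $\Xi$ has dimension at most $g-3$. The singular locus of $\cC^x$ maps to a subset of codimension at least two in $Y^x$.
\end{lem}

\begin{proof}
Fix $(E,[s],y)\in D^x$. To specify $V\in Y^x_E$ containing $s$, we first choose $U\subset K_x$ containing $s$, and then $V/U\subset H^0(E)/U$. So these $V$ form an irreducible variety of dimension $(b-2)+(a-2)b$. By (a),
\begin{equation}\label{eq:Xi}
\dim\Xi\leq(b-1)+(b-2)+(a-2)b=g-3.
\end{equation}

We turn to the singular points. The finitely many bundles in (b) account for a subset of codimension two in $Y^x$, so we may ignore them. Let $(E,[s],y)$ be as above, with $K_x\neq K_y$. If $s,u,v_3,\ldots,v_a$ is a basis of $V$ such that $s,u$ span $U$, the derivative at $y$ of the equation of $C_V$ is
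\[
\xi\longmapsto ds(\xi)\wedge u(y)\wedge v_3(y)\wedge\cdots\wedge v_a(y).
\]
The map $ds\colon T_yS\to E_y$ is injective by Lemma \ref{lem:zeros} (i). We have $u(y)\neq 0$ for general $u\in K_x$, and the $v_i(y)$ are general vectors. So for general $V$ containing $s$ the curve $C_V$ is smooth at $y$. Comparing with (\ref{eq:Xi}), the singular points of $\cC^x$ in $\Xi$ form a set of dimension at most $g-4$.

Outside $\Xi$ the space $U$ injects into $E_y$. For fixed $(E,U,y)$, the matrix of $V/U\to E_y/U$ depends submersively on a basis of $V/U$. So $\cC^x$ is smooth except where this matrix has corank at least two. That locus has codimension at least four in $Y^x\times S$, and hence dimension at most $g-4$. As $\dim Y^x=g-2$, the lemma follows.
\end{proof}

\subsection{The second pencil}

Let $\epsilon\colon\widetilde S\to S$ be the blow-up at $x$, with exceptional curve $R$. A subscheme of length two of $\widetilde S$ imposes independent conditions on $|H-2R|$, because the corresponding ideal inside $\mathfrak m_x^2$ has colength five. So $H-2R$ is very ample. The system $|H-2R|$ has dimension $g-2$. Its members have arithmetic genus $g$ and canonical class $\omega=H-R$.

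Let $P^x\subset|H-2R|$ be the open set of curves which have at most one node and are smooth along $R$. Its complement has codimension at least two. A member of $P^x$ cannot contain $R$, as $R\cdot(H-3R)=3$. So it is the proper transform of an integral curve, and we obtain a family $P^x\to\sN_g$ with smooth total space. The assignment $V\mapsto\epsilon^*C_V-2R$ defines a morphism $Y^x\to|H-2R|$.

\begin{lem}\label{lem:opennodal}
The assignment $L\mapsto\epsilon_*L$ defines an injective morphism $\sW_{P^x}\to Y^x$ over $|H-2R|$. It is an open immersion on the locus of line bundles.
\end{lem}

\begin{proof}
The map $\epsilon$ is finite and birational on each member of $P^x$. So $\epsilon_*$ preserves cohomology and flatness of families, and (\ref{eq:classify}) gives a morphism to $Y$. For a family $\mathcal L$, the restriction of $\epsilon_*\mathcal L$ to $x$ is the direct image of $\mathcal L|_R$. This is locally free of rank two over the base, because $\mathcal L$ is invertible along $R$ and $(H-2R)\cdot R=2$. So the morphism factors scheme-theoretically through the corank two locus $Y^x$.

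A member of $P^x$, or a first order deformation of one, is determined by its restriction to the complement of $R$. So is the action of its structure sheaf on the torsion-free sheaf $\epsilon_*\mathcal L$. Hence the morphism is injective on points and on tangent vectors. At a line bundle $\sW_{P^x}$ has dimension at least $g-2=\dim Y^x$, and we conclude as in Lemma \ref{lem:open}.
\end{proof}

\begin{prop}\label{prop:second}
A general pencil $B_2\subset|H-2R|$ is a test curve in $\sU$ of slope $(6g+17)/(g+1)$.
\end{prop}

\begin{proof}
Since $\sW_{P^x}$ surjects onto $P^x$, the map $Y^x\to|H-2R|$ is a dominant map of irreducible varieties of the same dimension. So it has finite fibres away from a subset of codimension at least two in $|H-2R|$. A general pencil lies in $P^x$ and avoids this subset. By Lemma \ref{lem:total} it also avoids the image of the singular locus of $\cC^x$.

Let $w$ be a point of $\sW_{P^x}$ over such a pencil. The hypersurface $\cC^x$ is smooth along the fibre over $w$, so the corank is at most one away from $x$. Hence $w$ is a line bundle, and $\sW_{P^x}$ is isomorphic to $Y^x$ near $w$. The universal curve over it agrees with $\cC^x$ away from $R$, and is smooth over the base along $R$. So it is smooth, and Lemma \ref{lem:transverse} shows that $B_2$ lies in $\sU$.

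The pencil has $(H-2R)^2=2g-4$ base points. So $\chi(\cO_X)=2$ and $\chi_{\mathrm{top}}(X)=25+(2g-4)$, and (\ref{eq:pencil}) gives the slope.
\end{proof}

\subsection{Line bundles on the second family}

\begin{prop}\label{prop:Picnodal}
Let $E\in M$ be general, and let $\widetilde C_\eta$ be the curve in $\widetilde S$ given by the generic point of $Y^x_E$. Then $\Pic(\widetilde C_\eta)$ is generated by $\omega$, $L$ and $R$.
\end{prop}

\begin{proof}
As $E$ is general, the curve $\widetilde C_\eta$ is smooth, and the generic point of $Y^x_E$ lies in the open subset of Lemma \ref{lem:opennodal}. By Lemma \ref{lem:total} it does not lie in the image of $\Xi$.

Consider the variety of quadruples $(U,y,\ell,V)$ with
\[
U\in\Gr(2,K_x),\quad y\neq x,\quad U\cap K_y=0,\quad\ell\in\bP(K_y),\quad U\oplus\ell\subset V\in Y_E.
\]
It is a Grassmann bundle over a projective bundle over an open subset of $\Gr(2,K_x)\times S$. So its Picard group is generated by $H$, $\ell$, $\det U$ and $\det V$. The open subset where $V\cap K_x=U$ maps to $Y^x_E$, with generic fibre $\widetilde C_\eta\setminus R$. Hence $\Pic(\widetilde C_\eta\setminus R)$ is generated by $H$ and $\ell$. On this open curve $\omega=H$, and $L=H+\ell$ as in Proposition \ref{prop:PicK3}. Finally, $\widetilde C_\eta\cap R$ is a single reduced closed point, by (c).
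\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:Hilbert}}\label{sec:proofs}

We return to the notation of the introduction, and fix $\sigma\in\Lambda^r_{g,d}$.

If $\rho\geq 1$, then $G:=G^r_d(C_g)$ is geometrically connected \cite{FL}, and $\sigma$ extends to a morphism from $G$ to the Picard scheme of $C_g$. It is enough to find $n\in\bZ$ such that $\sigma-nL$ is constant. This constant is then a $k_g$-point, so it is a multiple of $\omega$ by (\ref{eq:Franchetta}). The classes $\omega$ and $L$ are independent, because $L$ is not constant on $G$.

\subsection{The case $\rho\geq 2$}

We recall the known argument. The map $G\to\Pic^d(C_g)$ induces an isomorphism of Albanese varieties. If $a\leq 0$ this holds because $G$ is birational to a Grassmann bundle over $\Pic^d(C_g)$. If $a\geq 1$ it holds because, for every complex curve $C$, the variety $G^r_d(C)$ lies in a Grassmann bundle over $\Pic^d(C)$ and has the same integral cohomology in degrees less than $\rho$ \cite{FL,Debarre}. The geometric generic Jacobian has endomorphism ring $\bZ$, so $\sigma-nL$ is constant for some $n$.

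\subsection{Reductions for $\rho\leq 1$}

Now $a\geq 1$, and every $g^r_d$ on the general curve is complete. So $G$ is the generic fibre of the locus $\sW$ of line bundles with $h^0\geq b$ and $h^1\geq a$.

If $a=1$ and $\rho=0$, then $L=\omega$ and $k^r_{g,d}=k_g$, so the theorem is (\ref{eq:Franchetta}). If $a=1$ and $\rho=1$, then $y\mapsto\omega-y$ identifies $C_g$ with $G$, and the Albanese argument applies. Serre duality exchanges $a$ with $b$ and $L$ with $\omega-L$. So from now on we may assume that $a\geq b\geq 2$.

\subsection{The case $\rho=1$}

Take $S$ with $p=g=ab+1$. By Lemma \ref{lem:open} and generic smoothness, the fibre of $\sW$ over a general $C\in|H|$ is a smooth curve. So the $ab$ local equations of $\sW$ have independent differentials along $\Pic^d(C)$. By properness, $\sW\to\sM_g$ is smooth over an open neighbourhood $\mathsf V$ of $[C]$. Its fibres are connected. Thus $\sigma$ extends to $\sW_{\mathsf V}$, and restricts to a section over a dense open subset of $Y$.

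By Proposition \ref{prop:PicK3}, this section has the form $m\omega+nL$ on $Y_E$ for general $E$. There are only countably many pairs $(m,n)$, so a single pair works on the whole open subset. Hence $\sigma-nL$ is constant on the fibre of $\sW$ over $C$.

The degree of the pullback of the principal polarisation under $\sigma-nL$ is the same on all fibres of $\sW_{\mathsf V}\to\mathsf V$. It is therefore zero on all of them, and $\sigma-nL$ is constant on $G$.

\subsection{The case $\rho=0$}

Let $\sU$ be as in Definition \ref{def:U}. It is non-empty by Proposition \ref{prop:first}. The stack $\sX:=\sW_\sU$ is smooth, and finite and flat over $\sU$ of some degree $\nu$. It is connected, because its generic fibre is irreducible. So $\sigma$ extends to a section over $\sX^\circ$.

Take a K3 surface with $p=g$ as in Section \ref{sec:K3}. A dense open subset of its Grassmannian $Y$ maps to $\sX^\circ$; we call this the \emph{first family}. By Proposition \ref{prop:PicK3}, the classes $\omega$ and $L$ are independent on the first family, and $\sigma$ restricts to an integral combination of them. In particular they are independent in $\Lambda^r_{g,d}$.

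\begin{proof}[Proof for $g\leq 9$]
The hyperplane sections of K3 surfaces of genus $g$ dominate $\sM_g$ \cite{Mukai88}. So a very general curve of genus $g$ lies on a K3 surface whose Picard group it generates. Hence at a very general point of $\sX^\circ$ the section $\sigma$ agrees with some $m\omega+nL$. By Section \ref{sec:generalities} it is equal to one of these.
\end{proof}

\begin{proof}[Proof for $g\geq 10$]
After subtracting a combination of $\omega$ and $L$, we may assume that $\sigma$ vanishes on the first family. We must show that $\sigma=0$.

We use the notation of Section \ref{sec:nodal}. By Lemma \ref{lem:opennodal}, the part of $\sW_{P^x}$ lying over $\sU^\circ$ is a dense open subset of $Y^x$. We call it the \emph{second family}. Choose $e\geq 1$ such that $e\sigma$ is represented by a line bundle on $\sC_\sX$. By Proposition \ref{prop:Picnodal} and countability, there are integers $m$, $n$ and $c$ such that
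\[
\tau:=e\sigma-m\omega-nL
\]
restricts to $cR$ on the second family.

We claim that $c=0$. The trace of $\tau$ along $\sX^\circ\to\sU^\circ$ is a section of $\sPic$ over $\sU^\circ$. By (\ref{eq:Franchetta}) it is $t\omega$ for some $t\in\bZ$. The second family contains every point of $\sX^\circ$ over the pencil $B_2$. So $\nu cR-t(H-R)$ is trivial on the generic fibre of the total space $X\to B_2$. As all fibres are integral, this class is a multiple of the fibre class in $\Pic(X)$. Intersecting with the exceptional curve over a base point shows that the multiple is zero. Since $H$ and $R$ are independent in $\Pic(X)$, we get $t=c=0$.

Thus $\tau$ vanishes at all points of $\sX^\circ$ over $B_2$. By Propositions \ref{prop:first} and \ref{prop:second}, Theorem \ref{thm:criterion} applies and gives $\tau=0$. Restricting to the first family shows that $m=n=0$. So $\sigma$ is a torsion section which vanishes at a point, and therefore $\sigma=0$.
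\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
Let $\rho=0$, $a,b\geq 2$ and $g\geq 10$. Part (i) of Theorem \ref{thm:criterion} shows in addition that the universal Brill--Noether locus is nonsingular, and finite over $\sM_g$, away from a subset of codimension at least two in $\sM_g$.
\end{rem}

\subsection{Proof of Corollary \ref{cor:Hilbert}}

The function field of $\mathcal H$ is that of a $\mathrm{PGL}_{r+1}$-torsor over $k^r_{g,d}$. This torsor is geometrically rational, so every rational map from it to the Picard scheme of $C_g$ is constant. Hence the group of $\bC(\mathcal H)$-points of the Picard scheme is $\Lambda^r_{g,d}$, with $L$ corresponding to $\cO(1)$. By Theorem \ref{thm:main}, a line bundle on the universal curve agrees with some $\omega^{\otimes m}\otimes\cO(n)$ on the generic fibre. It then does so on every fibre, as the relative Picard scheme is separated. A rational multisection is a divisor on the generic fibre, so its degree has the form $m(2g-2)+nd$.\qed

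\end{document}
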